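\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cwu}{\overline{\mathrm{cw}}}
\newcommand{\cwl}{\underline{\mathrm{cw}}}

\title{An Elementary Proof of the Unifying Perron--Frobenius Theorem\\
for Nonnegative Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Perron--Frobenius theorem of
Gautier, Tudisco and Hein for the $(\sigma,p)$-eigenpairs of a nonnegative
tensor. Multiplying each spectral equation by its own coordinate leads to an
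order-preserving map whose positive fixed points have blocks of equal mass, so
that no normalization has to be imposed. The theorem then follows from a
monotone iteration, a passage to the limit and one comparison inequality. We use
no projective metric, no Jacobian criterion, and neither Brouwer's nor Banach's
fixed point theorem. The argument also shows that the existence of a maximal
nonnegative eigenpair and the Collatz--Wielandt and Gelfand formulas do not
require strict nonnegativity.
\end{abstract}

\section{Introduction}
A tensor has several kinds of eigenvectors and singular vectors, according to
which of its modes share an unknown vector and which norms are used \cite{Lim}.
For nonnegative tensors, Perron--Frobenius theorems were first obtained for one
kind at a time \cite{CPZ,FGH,LQ,YY}. Gautier, Tudisco and Hein
\cite[Theorem~3.2]{GTH} brought them together in a single statement, valid for
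every grouping of the modes and for a larger range of norms.

Their proof transfers the problem to a product of projective spaces and applies
five theorems from their theory of multi-homogeneous maps
\cite[Theorems 3.1, 4.1, 5.2, 6.1 and 6.2]{GTHmh}. These provide a contraction
principle for a weighted Hilbert metric, a theory of the spectral radius, a graph
criterion for existence, a Collatz--Wielandt principle and a Jacobian criterion
for uniqueness. The later exposition \cite{GTHrev} rests on the same theory. The
recent variational treatment of Xu, Bai and Li \cite{XBL} quotes the theorem from
\cite{GTH}.

We illustrate our approach on a tensor $T\in\R_+^{N\times N\times N}$ with no zero
slice. Its positive $\ell^{p_1,p_2,p_3}$-singular vectors are the solutions of
\[
\sum_{k,l}T_{jkl}\,y_kz_l=\lambda x_j^{p_1-1},\qquad
\sum_{j,l}T_{jkl}\,x_jz_l=\lambda y_k^{p_2-1},\qquad
\sum_{j,k}T_{jkl}\,x_jy_k=\lambda z_l^{p_3-1}
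\]
with $\|x\|_{p_1}=\|y\|_{p_2}=\|z\|_{p_3}=1$. Drop the three constraints, set
$\lambda=1$, and multiply the equations by $x_j$, $y_k$ and $z_l$, respectively.
In the unknowns $X_j=x_j^{p_1}$, $Y_k=y_k^{p_2}$, $Z_l=z_l^{p_3}$, the first
equation becomes
\[
X_j=\sum_{k,l}T_{jkl}\,X_j^{1/p_1}Y_k^{1/p_2}Z_l^{1/p_3},
\]
and the other two are analogous. All right-hand sides are nondecreasing and
homogeneous of the \emph{same} degree $\kappa=1/p_1+1/p_2+1/p_3$. If $\kappa<1$,
iteration from a small constant vector increases to a positive solution. Moreover,
summing any of the three equations over its free index gives the same right-hand
side. Hence $\sum_jX_j=\sum_kY_k=\sum_lZ_l$, and a single rescaling restores all
three constraints.

In this paper we turn this observation into a proof of the whole theorem, for
tensors of any order and without symmetry assumptions. The case $\kappa=1$ is
reached by a limit. Maximality and uniqueness both come from one inequality and
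its equality case. Apart from the Perron vector of a $d\times d$ matrix, which is
part of the statement, we use only monotone convergence and compactness in $\R^n$.

\section{Preliminaries}\label{sec:prelim}
We recall the setting of \cite{GTH}. Write $[n]=\{1,\dots,n\}$, and let
$T\in\R_+^{N_1\times\dots\times N_m}$ with $m\ge2$. A \emph{shape partition} of
$T$ is a partition $\sigma=\{\sigma_i\}_{i=1}^d$ of $[m]$ such that $N_h$ takes a
single value $n_i$ for $h\in\sigma_i$. (The ordering conventions of \cite{GTH}
play no role here.) Put $\nu_i=|\sigma_i|$ and $s_i=\min\sigma_i$. Fix
$p\in(1,\infty)^d$, and let $p_i'=p_i/(p_i-1)$.

A vector $x=(x_1,\dots,x_d)\in\R^{n_1}\times\dots\times\R^{n_d}$ has \emph{blocks}
$x_i$ and entries $x_a=x_{i,j}$, indexed by
$a=(i,j)\in\I=\bigcup_i\{i\}\times[n_i]$. Inequalities and absolute values are
entrywise, and $t\otimes x=(t_1x_1,\dots,t_dx_d)$ for $t\in\R^d$. We denote by
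$\K_+$, $\K_{+,0}$ and $\K_{++}$ the sets of nonnegative vectors, of nonnegative
vectors with no zero block, and of positive vectors. Further,
\[
\Sp_+=\{x\in\K_+ : \|x_i\|_{p_i}=1\ \text{for all } i\},\qquad
\Sp_{++}=\Sp_+\cap\K_{++}.
\]
The tensor enters through the polynomials
\[
f(x)=\sum_{j_1,\dots,j_m}T_{j_1,\dots,j_m}\prod_{l=1}^d\prod_{h\in\sigma_l}x_{l,j_h},
\qquad
P_{i,j}(x)=\sum_{\substack{j_1,\dots,j_m\\ j_{s_i}=j}}T_{j_1,\dots,j_m}
\prod_{l=1}^d\prod_{h\in\sigma_l\setminus\{s_i\}}x_{l,j_h}.
\]
In \cite{GTH}, $P_{i,j}(x)$ is written $\mathcal T_{s_i,j}(x^{[\sigma]})$. It has
nonnegative coefficients, it is homogeneous of degree $\nu_l-\delta_{il}$ in the
block $x_l$, and
\begin{equation}\label{eq:sum}
\sum_{j\in[n_i]}x_{i,j}P_{i,j}(x)=f(x)\qquad\text{for every } i\in[d].
\end{equation}

\begin{defi}[$(\sigma,p)$-eigenpairs]
A real pair $(\lambda,x)$ is a \emph{$(\sigma,p)$-eigenpair} of $T$, or simply an
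eigenpair, if
\[
P_{i,j}(x)=\lambda\,|x_{i,j}|^{p_i-1}\operatorname{sign}(x_{i,j})
\quad\text{and}\quad \|x_i\|_{p_i}=1\qquad\text{for all }(i,j)\in\I.
\]
The \emph{spectral radius} $r=r^{(\sigma,p)}(T)$ is the supremum of $|\lambda|$
over all eigenpairs.
\end{defi}

For $a,c\in\I$, write $a\to c$ if the variable $x_c$ occurs in $P_a$. This means
that the matrix $M_{a,c}=\partial P_a/\partial x_c(\ones)$ of \cite{GTH} has
$M_{a,c}>0$. Call $E\subseteq\I$ \emph{closed} if $a\in E$ and $a\to c$ imply
$c\in E$. Since each $P_a$ is homogeneous of total degree $m-1\ge1$, the classes
of \cite[Definition~2.3]{GTH} can be described as follows. We omit their prefix
``$\sigma$-''.

\begin{defi}[Nonnegativity and irreducibility]
The tensor $T$ is
\begin{itemize}
\item \emph{strictly nonnegative} if no $P_a$ is the zero polynomial;
\item \emph{weakly irreducible} if the graph $(\I,\to)$ is strongly connected,
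that is, if $\I$ is the only nonempty closed set;
\item \emph{strongly irreducible} if for every $x\in\K_{+,0}\setminus\K_{++}$
there is $a\in\I$ with $x_a=0$ and $P_a(x)>0$.
\end{itemize}
\end{defi}

\section{Main result}
Define $F\colon\K_+\to\K_+$ and $A\in\R_+^{d\times d}$ by
\[
F_{i,j}(x)=P_{i,j}(x)^{p_i'-1},\qquad A_{il}=\frac{\nu_l-\delta_{il}}{p_i-1},
\]
and let $F^k$ be the $k$-th iterate of $F$. The matrix $A$ is irreducible. Let
$\rho=\rho(A)$ be its spectral radius, and let $b$ be the positive vector with
$A^\top b=\rho b$ and $\sum_ib_i=1$. Set
\[
\gamma=\frac{\sum_ib_ip_i'}{\sum_ib_ip_i'-1},\qquad
\mathcal N(z)=\prod_{i=1}^d\|z_i\|_{p_i}^{(\gamma-1)b_i},
\]
and, for $x\in\Sp_{++}$ and $y\in\Sp_+$,
\[
\cwu(x)=\prod_{i=1}^d\Big(\max_{j}\frac{F_{i,j}(x)}{x_{i,j}}\Big)^{(\gamma-1)b_i},
\qquad
\cwl(y)=\prod_{i=1}^d\Big(\min_{j:\,y_{i,j}>0}\frac{F_{i,j}(y)}{y_{i,j}}\Big)^{(\gamma-1)b_i}.
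\]

\begin{thm}\label{thm:PF}
Let $\sigma$ be a shape partition of $T\in\R_+^{N_1\times\dots\times N_m}$, and
suppose that $\rho(A)\le1$.
\begin{enumerate}[\rm(i)]
\item There is $u\in\Sp_+$ such that $(r,u)$ is an eigenpair of $T$.
\item We have $\gamma\in(1,\infty)$ and
\begin{equation}\label{eq:CW}
\inf_{x\in\Sp_{++}}\cwu(x)=r=\max_{y\in\Sp_+}\cwl(y).
\end{equation}
If $\rho(A)=1$, then also
\begin{equation}\label{eq:Gelfand}
r=\sup_{z\in\K_{+,0}}\limsup_{k\to\infty}\mathcal N\big(F^k(z)\big)^{1/k}
=\lim_{k\to\infty}\Big(\sup_{z\in\Sp_+}\mathcal N\big(F^k(z)\big)\Big)^{1/k}.
\end{equation}
\end{enumerate}
Suppose in addition that $T$ is strictly nonnegative.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item If $\rho(A)<1$ or $T$ is weakly irreducible, then $u$ is positive, and it is
the only positive eigenvector of $T$.
\item If $\rho(A)<1$ or $T$ is weakly irreducible, then every eigenpair
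$(\vartheta,y)$ with $y\in\K_{+,0}\setminus\K_{++}$ satisfies $\vartheta<r$.
\item If $T$ is strongly irreducible, then $u$ is positive, and it is the only
nonnegative eigenvector of $T$.
\end{enumerate}
\end{thm}
\begin{proof}See Section~\ref{sec:proof}.\end{proof}

This contains Theorem~3.2 of \cite{GTH} in full, with the same numbering of the
parts. There, strict nonnegativity is assumed in (i) and (ii) as well, and (iv) is
stated for weakly irreducible tensors only. For $d=1,2$ and all $p_i\ge m$, part
(i) was already known without strict nonnegativity \cite{YY,LQ}. The results of
\cite{GTH} on changing the shape partition and on the power method are separate
statements, which we neither use nor reprove.

The existence argument is closest to that of Friedland, Gaubert and Han
\cite[Section~3]{FGH}. For $d=m$, they also work with one order-preserving map and
use \eqref{eq:sum} to show that the block norms agree. Their map is made
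homogeneous of degree one with the help of the factors $\|x_i\|_{p_i}^{p_i-m}$,
and its monotonicity is obtained from $p_i\ge m$. Restrictions of this kind are a
motivation given for the multi-homogeneous theory \cite[Section~2]{GTHmh}. The map
in Lemma~\ref{lem:exist} has no such factors and covers the whole range
$\rho(A)<1$. This is the source of the simplification.

The other ingredients adapt known ideas. Iteration between a subsolution and a
supersolution is classical \cite{Kras}. Yang and Yang \cite{YY} perturb $T$ to a
positive tensor, and approaching the critical exponent from above appears for
$d=1$ in \cite{CRT}. Comparing two vectors at an entry where their ratio is
extremal is the usual uniqueness argument \cite{CPZ}, and the weights $b$ are
those of \cite{GTH,GTHmh}. The estimate along paths in Lemma~\ref{lem:weak}
follows Gaubert and Gunawardena \cite{GG}. The equivalence of $\rho(A)\le1$ with
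$\sum_i\nu_i/p_i\le1$ is in \cite{XBL}, which also works with the ratios $R_a$
below. For $d=2$, the latter condition occurs in \cite{LYZ}. Everything we need is
proved here.

\section{Ratios and the comparison inequality}
For $x\in\K_+$ with $x_{i,j}>0$, let
\[
R_{i,j}(x)=P_{i,j}(x)/x_{i,j}^{p_i-1}.
\]
Thus $x\in\Sp_{++}$ is an eigenvector with eigenvalue $\lambda$ exactly when all
$R_a(x)$ equal $\lambda$. Counting degrees gives, for positive $t\in\R^d$,
\begin{equation}\label{eq:scale}
R_{i,j}(t\otimes x)=t_i^{-p_i}\Big(\prod_{l=1}^dt_l^{\nu_l}\Big)R_{i,j}(x).
\end{equation}
In particular, the dilation $D_\mu x=(\mu^{1/p_1}x_1,\dots,\mu^{1/p_d}x_d)$,
$\mu>0$, multiplies all ratios by the same factor:
\begin{equation}\label{eq:dilate}
R_a(D_\mu x)=\mu^{\kappa-1}R_a(x),\qquad\text{where}\quad
\kappa=\sum_{i=1}^d\frac{\nu_i}{p_i}.
\end{equation}
We first express the data of Theorem~\ref{thm:PF} in these terms.

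\begin{lem}\label{lem:weights}
We have $\gamma\in(1,\infty)$. The numbers $w_i=(\gamma-1)b_i/(p_i-1)$ are
positive and sum to $1$, and
\begin{equation}\label{eq:cwR}
\cwu(x)=\prod_{i}\Big(\max_jR_{i,j}(x)\Big)^{w_i},\qquad
\cwl(y)=\prod_{i}\Big(\min_{j:\,y_{i,j}>0}R_{i,j}(y)\Big)^{w_i}.
\end{equation}
Moreover, $1-\kappa$ and each $p_iw_i-\nu_i$ have the same sign as $1-\rho$.
\end{lem}
\begin{proof}
Let $C=\sum_ib_ip_i'-1=\sum_ib_i/(p_i-1)>0$. Then $\gamma-1=1/C$, so $\gamma>1$
and $\sum_iw_i=1$. The identity $F_{i,j}(x)/x_{i,j}=R_{i,j}(x)^{1/(p_i-1)}$ gives
\eqref{eq:cwR}. Multiplied by $\gamma-1$, the $i$-th equation of $A^\top b=\rho b$
reads $\nu_i-w_i=\rho(p_i-1)w_i$, that is,
\[
p_iw_i-\nu_i=(1-\rho)(p_i-1)w_i .
\]
Dividing by $p_i$ and summing gives $1-\kappa=(1-\rho)\sum_iw_i/p_i'$.
\end{proof}

The next lemma accounts for every assertion of maximality and uniqueness.

\begin{lem}\label{lem:compare}
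Let $\rho\le1$, $x\in\Sp_{++}$ and $y\in\Sp_+$. Then $\cwl(y)\le\cwu(x)$. If $T$
is strictly nonnegative, and either $\rho<1$ or $T$ is weakly irreducible, then
equality implies $y=x$.
\end{lem}
\begin{proof}
Put $t_i=\max_jy_{i,j}/x_{i,j}$ and $z=t\otimes x$. Then $y\le z$, so
$t_i=\|z_i\|_{p_i}\ge1$. The set $E=\{a:y_a=z_a\}$ meets every block, and
$R_a(y)\le R_a(z)$ for $a\in E$. Choose any $a_i\in E$ in block $i$, for each $i$.
By \eqref{eq:scale} and Lemma~\ref{lem:weights},
\begin{equation}\label{eq:chain}
\cwl(y)\le\prod_iR_{a_i}(y)^{w_i}\le\prod_iR_{a_i}(z)^{w_i}
=\prod_it_i^{\nu_i-p_iw_i}\prod_iR_{a_i}(x)^{w_i}\le\cwu(x).
\end{equation}

Now suppose that $T$ is strictly nonnegative and $\cwl(y)=\cwu(x)$. Then all terms
of \eqref{eq:chain} are equal and positive. If $\rho<1$, the exponents
$\nu_i-p_iw_i$ are negative, which forces $t=\ones$. So $y\le x$, and $y=x$
because the block norms agree.

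Suppose instead that $T$ is weakly irreducible. Since the $a_i$ were arbitrary,
$P_a(y)=P_a(z)$ for every $a\in E$. As $0\le y\le z$, each monomial of $P_a$ takes
the same value at $y$ and at $z$. As $z$ is positive, $y_c=z_c$ for each variable
in that monomial. Hence $E$ is closed, so $E=\I$ and $y=t\otimes x$. The
normalization gives $y=x$.
\end{proof}

\section{Existence of eigenpairs}
We first treat $\kappa<1$ by the iteration described in the introduction. The
general case is then obtained by increasing $T$ and $p$ slightly.

\begin{lem}\label{lem:exist}
If $T$ is strictly nonnegative and $\kappa<1$, then $T$ has a positive
eigenvector.
\end{lem}
\begin{proof}
The map $H\colon\K_{++}\to\K_{++}$ given by
\[
H_{i,j}(x)=\big(x_{i,j}P_{i,j}(x)\big)^{1/p_i}=x_{i,j}\,R_{i,j}(x)^{1/p_i}
\]
is continuous and order-preserving. By \eqref{eq:dilate}, all ratios
$R_a(D_\mu\ones)$ exceed $1$ for small $\mu$, and all are below $1$ for large
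$\mu$. So there are $0<\alpha<\beta$ with $D_\alpha\ones\le H(D_\alpha\ones)$ and
$H(D_\beta\ones)\le D_\beta\ones$. The iterates $H^k(D_\alpha\ones)$ therefore
increase and stay below $D_\beta\ones$. Their limit $z\in\K_{++}$ is a fixed point
of $H$, that is, $z_{i,j}^{p_i}=z_{i,j}P_{i,j}(z)$.

Summing over $j$ and using \eqref{eq:sum}, we get $\|z_i\|_{p_i}^{p_i}=f(z)$ for
every $i$. Hence $x=D_{1/f(z)}z$ lies in $\Sp_{++}$. Since all $R_a(z)$ equal $1$,
\eqref{eq:dilate} shows that all $R_a(x)$ equal $f(z)^{1-\kappa}$.
\end{proof}

\begin{lem}\label{lem:limit}
If $\kappa\le1$, then $T$ has an eigenpair $(\lambda,u)\in\R_+\times\Sp_+$ which
is the limit of a sequence of pairs $(\lambda_\eps,x^\eps)\in\R_+\times\Sp_{++}$
satisfying $R_a(x^\eps)\le\lambda_\eps$ for all $a\in\I$.
\end{lem}
\begin{proof}
For $0<\eps\le1$, add $\eps$ to every entry of $T$, and let $P^\eps,f^\eps$ be the
polynomials of the resulting tensor. Replacing $p$ by $(1+\eps)p$ turns $\kappa$
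into $\kappa/(1+\eps)<1$. So Lemma~\ref{lem:exist} gives $\lambda_\eps>0$ and a
positive vector $v=v^\eps$ with
\begin{equation}\label{eq:perturbed}
P^\eps_{i,j}(v)=\lambda_\eps v_{i,j}^{(1+\eps)p_i-1},\qquad
\sum_jv_{i,j}^{(1+\eps)p_i}=1 .
\end{equation}
Define $x=x^\eps$ by $x_a=v_a^{1+\eps}$. Then $x\in\Sp_{++}$ and
$x\le v\le\ones$, so
\[
x_{i,j}P_{i,j}(x)\le v_{i,j}P^\eps_{i,j}(v)=\lambda_\eps x_{i,j}^{p_i}.
\]
This says that $R_{i,j}(x)\le\lambda_\eps$. By \eqref{eq:sum},
$\lambda_\eps=f^\eps(v)\le f^1(\ones)$. Hence $(\lambda_\eps,v^\eps)$ converges to
some $(\lambda,u)$ along a sequence $\eps\to0$, and then $x^\eps\to u$ as well.
Since $p_i>1$, we may pass to the limit in \eqref{eq:perturbed}, which shows that
$(\lambda,u)$ is an eigenpair of $T$.
\end{proof}

\section{Irreducible tensors}
We show that weak irreducibility keeps the limit $u$ away from the boundary of the
cone, and then we reduce strong irreducibility to the weak one.

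\begin{lem}\label{lem:weak}
If $\kappa\le1$ and $T$ is weakly irreducible, then the vector $u$ of
Lemma~\ref{lem:limit} is positive.
\end{lem}
\begin{proof}
Let $L=\sup_\eps\lambda_\eps<\infty$. Choose $\mu\ge1$ so that the smallest entry
of $z=D_\mu x^\eps$ equals $1$. By \eqref{eq:dilate}, $R_a(z)\le L$ for all $a$.
If $a=(i,j)\to c$, then $z\ge\ones$ gives
\[
\tau z_c\le P_a(z)\le Lz_a^{p_i-1},
\]
where $\tau$ is the smallest positive entry of $T$. Every index is reached in
fewer than $|\I|$ steps from an index where $z$ equals $1$. Hence
$\ones\le z\le K\ones$, with $K$ independent of $\eps$. Since $D_\mu$ preserves
quotients within a block, $x^\eps_{i,j}\le Kx^\eps_{i,j'}$ for all $i,j,j'$. The
same inequalities hold for $u$. No block of $u$ is zero, so no entry is zero.
\end{proof}

\begin{lem}\label{lem:strong}
If $T$ is strictly nonnegative and strongly irreducible, then $T$ is weakly
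irreducible and each of its nonnegative eigenvectors is positive.
\end{lem}
\begin{proof}
An eigenvector $y$ has $P_a(y)=0$ whenever $y_a=0$, so the second claim follows
from the definition. For the first, let $E$ be a nonempty closed set, and let $z$
be $0$ on $E$ and $1$ elsewhere. For $a\in E$, the polynomial $P_a$ has no
constant term and involves only variables from $E$, so $P_a(z)=0$. By strong
irreducibility, $z$ must have a zero block. Thus $E$ contains a whole block, and
\eqref{eq:sum} for that block shows that $f$ involves only variables from $E$. But
\eqref{eq:sum} also shows that every variable $x_a$ occurs in $f$, since
$P_a\ne0$ and all coefficients are nonnegative. Hence $E=\I$.
\end{proof}

\section{Proof of Theorem \ref{thm:PF}}\label{sec:proof}
By Lemma~\ref{lem:weights}, $\gamma\in(1,\infty)$ and $\kappa\le1$, with
$\kappa<1$ if $\rho<1$. Let $(\lambda,u)$ and $(\lambda_\eps,x^\eps)$ be as in
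Lemma~\ref{lem:limit}. By \eqref{eq:cwR}, every eigenpair $(\vartheta,y)$ with
$y\ge0$ has $\cwl(y)=\vartheta$, and also $\cwu(y)=\vartheta$ if $y$ is positive.

\medskip\noindent\emph{Part {\rm(i)} and formula \eqref{eq:CW}.}
For any eigenpair $(\vartheta,v)$, the triangle inequality gives
$|\vartheta|\,|v_{i,j}|^{p_i-1}\le P_{i,j}(|v|)$, so $|\vartheta|\le\cwl(|v|)$.
Together with Lemma~\ref{lem:compare} and $\cwu(x^\eps)\le\lambda_\eps\to\lambda$,
this yields
\[
\lambda\le r\le\sup_{y\in\Sp_+}\cwl(y)\le\inf_{x\in\Sp_{++}}\cwu(x)\le\lambda .
\]
So all these numbers are equal, and the supremum is attained at $u$.

\medskip\noindent\emph{Formula \eqref{eq:Gelfand}.}
Let $\rho=1$. For $t\in\R^d_+$, put $\pi(t)=\prod_it_i^{(\gamma-1)b_i}$ and
$(t^A)_i=\prod_lt_l^{A_{il}}$, with $0^0=1$. Then
$F(t\otimes x)=t^A\otimes F(x)$, and $\pi(t^A)=\pi(t)$ because $A^\top b=b$.
Suppose that $x\in\Sp_+$, $z\in\K_+$ and $t,\theta\in\R^d_+$ satisfy
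\begin{equation}\label{eq:hyp}
F(x)\le\theta\otimes x,\qquad z\le t\otimes x .
\end{equation}
Since $F$ is order-preserving, $F(z)\le\tilde t\otimes x$, where
$\tilde t_i=(t^A)_i\theta_i$ and so $\pi(\tilde t)=\pi(t)\pi(\theta)$. Repeating
this step gives
\begin{equation}\label{eq:growth}
\mathcal N\big(F^k(z)\big)\le\pi(t)\,\pi(\theta)^k,
\end{equation}
with equality if both relations in \eqref{eq:hyp} are equalities.

Take $x=z=u$, $t=\ones$ and $\theta_i=r^{1/(p_i-1)}$. As $\sum_iw_i=1$, we get
$\mathcal N(F^k(u))=r^k$ for all $k$, which gives the lower bounds in
\eqref{eq:Gelfand}. Next take any $x\in\Sp_{++}$ and
$\theta_i=\max_jF_{i,j}(x)/x_{i,j}$, so that $\pi(\theta)=\cwu(x)$. Every
$z\in\K_{+,0}$ satisfies \eqref{eq:hyp} for some positive $t$, and the choice
$t_i=1/\min_jx_{i,j}$ serves for all $z\in\Sp_+$. Taking $k$-th roots in
\eqref{eq:growth} bounds the upper limits of both expressions in
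\eqref{eq:Gelfand} by $\cwu(x)$. By \eqref{eq:CW}, the infimum of these bounds is
$r$.

\medskip\noindent\emph{Parts {\rm(iii)} and {\rm(iv)}.}
There is a positive eigenvector $x$, by Lemma~\ref{lem:exist} if $\rho<1$ and by
Lemma~\ref{lem:weak} if $T$ is weakly irreducible. The eigenvalue of any positive
eigenvector equals both its $\cwl$ and its $\cwu$, so it is $r$ by \eqref{eq:CW}.
If $(r,y)$ is an eigenpair with $y\ge0$, then $\cwl(y)=r=\cwu(x)$, and
Lemma~\ref{lem:compare} gives $y=x$. Therefore $u=x$, there is no other positive
eigenvector, and every other nonnegative eigenvector has eigenvalue smaller than
$r$.

\medskip\noindent\emph{Part {\rm(v)}.}
By Lemma~\ref{lem:strong}, part (iii) applies and every nonnegative eigenvector is
positive, hence equal to $u$. \qed

\end{document}
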